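# Symmetric periodic orbits and action resonances of reversible Hamiltonian diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Kang, one non-symmetric periodic point of a reversible area-preserving map of the annulus forces infinitely many symmetric periodic orbits. We determine what remains of this phenomenon on $\mathbb{CP}^n$. A non-symmetric periodic point of a strongly non-degenerate reversible Hamiltonian diffeomorphism forces either infinitely many symmetric periodic orbits or a linear relation between their actions. For $n\ge 2$ the second alternative does occur, and every resonant rotation with $n+1$ periodic points gives an example.

## 1. Introduction and main results

### 1.1. Introduction

A map $\varphi$ is *reversible* with respect to an involution $R$ if $R\varphi R=\varphi^{-1}$, and a periodic orbit is *symmetric* if it is $R$-invariant. This paper concerns the extent to which the symmetric orbits of a reversible Hamiltonian diffeomorphism control all of its periodic orbits.

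In dimension two the control is complete. Franks [Fr] showed that an area-preserving homeomorphism of the annulus with one periodic point has infinitely many. Kang [Ka] proved that a reversible one then has infinitely many *symmetric* periodic points, even when the given point is not symmetric. His proof cuts the annulus along the iterated images of the symmetry line, and so is specific to surfaces.

In higher dimensions, the analogue of Franks' theorem is the Hofer–Zehnder conjecture. Its homological form for $\mathbb{CP}^n$ was proved by Shelukhin [Sh]; see also [Al]. Symmetric orbits exist by the Arnold–Givental inequality [BSWX]. Neither result produces symmetric orbits from non-symmetric ones, and as far as we know it has been open whether Kang's phenomenon survives beyond dimension two.

We show that for non-degenerate maps of $\mathbb{CP}^n$ the answer depends on arithmetic. It is negative in general, and resonances between the actions are the only obstruction. Relations imposed by finiteness of the set of *all* periodic orbits were found by Ginzburg and Kerman [GK]. Here finiteness is assumed only for the symmetric ones.

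### 1.2. Symmetric periodic orbits on projective spaces

Let $R$ be complex conjugation on $\mathbb{CP}^n$, $n\ge1$, with fixed set $L=\mathbb{RP}^n$, and let $\varphi$ be a smooth reversible Hamiltonian diffeomorphism. Every periodic orbit meeting $L$ is symmetric. A periodic point is *strongly non-degenerate* if none of its multipliers is a root of unity. We call $\varphi$ strongly non-degenerate if all its periodic points are.

Let $\mathcal G$ be the group of time-one maps of Hamiltonians on $\mathbb C^{n+1}$ that are $S^1$-invariant, homogeneous of degree two and smooth away from the origin. The map $\varphi$ has a lift $\Phi\in\mathcal G$, unique up to a scalar of modulus one.

Assume that $L$ contains only finitely many periodic points $x_i=[z_i]$, where $z_i\in\mathbb R^{n+1}$ and $1\le i\le m$. Choose a common period $k$ and write
$$\Phi^k(z_i)=e^{\sqrt{-1}\,\theta_i}z_i .$$
Up to normalization, the numbers $\theta_i$ are the actions of the points $x_i$. A *resonance relation* is an identity
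$$\sum \lambda_i\theta_i\in 2\pi\mathbb Z,\qquad\text{where } 0\neq\lambda\in\mathbb Z^m \text{ and } \sum\lambda_i=0. \tag{1.1}$$
Whether such a relation exists does not depend on $k$ or $\Phi$.

**Theorem 1.1.** *Let $\varphi$ be a reversible Hamiltonian diffeomorphism of $\mathbb{CP}^n$. Assume that $L$ contains finitely many periodic points, that they are strongly non-degenerate, and that their actions satisfy no resonance relation. Then there are exactly $n+1$ of them, they are fixed points, and $\varphi$ has no other strongly non-degenerate periodic point in $\mathbb{CP}^n$.*

Nothing is assumed about the periodic points outside $L$, not even that they are isolated.

**Corollary 1.2.** *Let $\varphi$ be reversible and strongly non-degenerate, and assume that it has a non-symmetric periodic orbit. Then either $\varphi$ has infinitely many symmetric periodic orbits, or the actions of its periodic points on $L$ satisfy a resonance relation.*

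### 1.3. The resonant case

The arithmetic hypothesis in Theorem 1.1 is needed.

**Theorem 1.3.** *Let $\theta_1,\dots,\theta_{n+1}$ satisfy a resonance relation, with $\theta_i-\theta_j\notin 2\pi\mathbb Q$ for $i\ne j$. Then there is a reversible Hamiltonian diffeomorphism of $\mathbb{CP}^n$ with the following properties.*

- *Its only symmetric periodic points are $n+1$ strongly non-degenerate fixed points, with actions $\theta_i$.*
- *It has a non-symmetric hyperbolic periodic orbit.*

**Example 1.4.** For $n\geq 2$ one can take $\theta_j=j\theta$ with $\theta/2\pi$ irrational. Thus the literal analogue of Kang's theorem fails in every dimension $2n\ge4$. For $n=1$ the two requirements on the $\theta_i$ are incompatible, in agreement with [Ka].

Theorem 1.1 is proved in Sections 2.1–2.5 and Theorem 1.3 in Section 2.6.

## 2. Proofs and remarks

We use homogeneous generating functions, as in the work of Givental [Gi], Théret [Th] and Allais [Al]. We first show that the variational problems for trajectories with ends on $L$ are homologically as simple as those of a rotation. We then cut closed trajectories along many iterated images of $L$. In the non-resonant case the cuts can be arranged into a family over a torus. A characteristic class computation shows that this family detects all of the homology of the closed problem.

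### 2.1. Homogeneous functions

Cohomology is Čech cohomology with coefficients in $\mathbb Z_2$, and $\alpha$ is the generator of $H^1(\mathbb{RP}^\infty)$. A *function* on a finite-dimensional real vector space $E$ is understood to be even, homogeneous of degree two and of class $C^{1,1}$. It is *regular* if $0$ is its only critical point.

Let $\Sigma(F)$ be the intersection of $\{F\le0\}$ with the unit sphere, and let $\Omega(F)$ be its image in $\mathbb P(E)$. The *index* of a compact subset of $\mathbb P(E)$ is the least $r\geq 0$ such that $\alpha^r$ vanishes on it. We put $\operatorname{ind}F=\operatorname{ind}\Omega(F)$. We call $F$ *perfect* if $H^*(\Omega(F))=\mathbb Z_2[\alpha]/(\alpha^r)$ for some $r$. By the Gysin sequence, this means that $\Sigma(F)$ is a cohomology $(r-1)$-sphere.

The following facts are standard; cf. [Gi].

**(G1)** In a $C^1$-continuous family of regular functions, the sets $\Omega(F)$ change by an isotopy.

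**(G2)** If $E'\subset E$ has codimension $c$, then $\operatorname{ind}F|_{E'}\le \operatorname{ind}F\le \operatorname{ind}F|_{E'}+c$.

**(G3)** For regular $F$ and $F'$, the inclusion of the join $\Sigma(F)*\Sigma(F')$ into $\Sigma(F\oplus F')$ is an equivariant homotopy equivalence. Hence a direct sum of regular perfect functions is perfect, and the indices add. Adding a non-degenerate quadratic form to any regular function raises the index by the Morse index of the form.

We also need cohomology with supports, in a parametrized form. Let $K$ be a closed connected manifold and $X\subset K\times\mathbb P(E)$ a compact set. Let $\mathcal H(X)$ be the $\{\pm1\}$-equivariant cohomology of $K\times E$ with supports in the closed cone over $X$, where the cone includes $K\times 0$. This is a $\mathbb Z_2[\alpha]$-module, and forgetting supports gives a map
$$\kappa\colon\mathcal H(X)\to H^*(K)[\alpha].$$
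When $K$ is a point, we write $\mathcal H(F)=\mathcal H(\Omega(F))$.

**Lemma 2.1.**

*(i) The module $\mathcal H(X)$ is torsion-free if and only if $H^*(K)[\alpha]\to H^*(X)$ is onto. This is also equivalent to surjectivity of the restriction to the complement of $X$.*

*(ii) If $\alpha^{j-1}\neq0$ on $X$, there is a homogeneous class $e\in\mathcal H(X)$ with $\int_K\kappa(e)=\alpha^{\dim E-j}$.*

*(iii) The image of $\mathcal H(F)$ under $\kappa$ is generated by $\alpha^{\dim E-\operatorname{ind}F}$.*

*Proof.* Put $M=K\times\mathbb P(E)$ and $U=M\setminus X$. By the exact sequence of a pair, the image of $\kappa$ is the kernel of $H^*(K)[\alpha]\to H^*(U)$. The kernel of $\kappa$ is isomorphic to the cokernel of that map. It is finite-dimensional, and is therefore the torsion submodule.

The duality $H^*(X)\cong H_*(M,U)$ shows that $H^*(M)\to H^*(X)$ is onto exactly when $H^*(M)\to H^*(U)$ is. It also shows that the kernels of these two maps are each other's annihilators under the Poincaré pairing. All three assertions follow. ∎

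In particular, a regular function $F$ is perfect if and only if $-F$ is, and
$$\operatorname{ind}F+\operatorname{ind}(-F)=\dim E. \tag{2.1}$$
We call a homogeneous class $e\in\mathcal H(F)$ *principal* if $\kappa(e)=\alpha^{\dim E-\operatorname{ind}F}$.

### 2.2. Words and products

Set $d=n+1$ and write $z=p+\sqrt{-1}\,q\in\mathbb C^d$, so that $\mathbb R^d=\{q=0\}$. A *step* is a map $(q,p)\mapsto(q',p')$ in $\mathcal G$ for which $(q,p)\mapsto(q,q')$ is a diffeomorphism of $\mathbb R^{2d}\setminus 0$. A step has a generating function $S(q,q')$, smooth away from the origin, with $p=-\partial_qS$ and $p'=\partial_{q'}S$. The inverse step is generated by $-S(q',q)$.

For $\theta\notin\pi\mathbb Z$, the rotation $\rho_\theta(z)=e^{\sqrt{-1}\,\theta}z$ is a step, with
$$S_\theta(q,q')=\frac{|q-q'|^2}{2\sin\theta}-\frac{\tan(\theta/2)}2\big(|q|^2+|q'|^2\big),\qquad \partial_\theta S_\theta=-\frac{|z|^2}2 .$$

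A *word* $W$ is a sequence of steps with generating functions $S_1,\dots,S_N$, performed from left to right. Their composition is the *total map* of $W$. Consider the sum $\sum_j S_j(q_{j-1},q_j)$ and its two restrictions:

- The *open function* $F_W$ is the restriction to $q_0=q_N=0$. Its critical points correspond to the points of $\mathbb R^d$ that the total map sends into $\mathbb R^d$.
- The *closed function* $F^\circ_W$ is the restriction to $q_0=q_N$. Its critical points correspond to the fixed points of the total map.

Both functions are smooth near their non-zero critical points, and the kernels of the Hessians are given by the linearized conditions. For the inverse word $\bar W$, the two functions are $-F_W$ and $-F_W^\circ$ with the variables reversed. We write $\operatorname{ind}W$ and $\Sigma(W)$ for $\operatorname{ind}F_W$ and $\Sigma(F_W)$.

Suppose that a word consists of rotations by angles $\vartheta_1,\dots,\vartheta_N$ with sum $\vartheta\notin\pi\mathbb Z$. After the interior variables are translated by a linear function of $(q_0,q_N)$, the sum of the generating functions becomes $S_\vartheta(q_0,q_N)+\mathfrak q$. Here $\mathfrak q$ is a non-degenerate quadratic form in the interior variables, of Morse index
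$$d\Big(\lfloor\vartheta/\pi\rfloor-\sum\lfloor\vartheta_j/\pi\rfloor\Big). \tag{2.2}$$
Indeed, for two steps $\mathfrak q=\frac12(\cot\vartheta_1+\cot\vartheta_2)|q_1|^2$. The general case follows by induction after a small perturbation of the angles.

Subdividing an isotopy, write $\Phi$ as a composition of maps $\phi_j\in\mathcal G$ that are $C^1$-close to the identity, with the number of factors divisible by four. The steps $\rho_{\pi/2}\phi_j$ form a word $A$ with total map $\Phi$, and $A$ can be deformed to a word of rotations.

Let $D_t$ be the word of eight rotations by $\pi/2+t/8$, where $|t|<4\pi$. A word is *admissible* if it is a concatenation of words $D_tA^kD_0$ and their inverses, where $k\in\mathbb Z$ and $A^{-1}=\bar A$. Its total map is $\rho_t\Phi^k$, where $t$ and the *exponent* $k$ are additive under concatenation.

We denote by $W_t$ the result of adding $t$ to the total angle of one block $D$ or $\bar D$ in $W$. Blocks are initially chosen with parameter in $[-\pi,\pi]$, which leaves room for all the changes made below. Both functions of $W_t$ are non-increasing in $t$.

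We record two consequences of (2.2).

**(W1)** If $F_W$ is regular, then $\operatorname{ind}W_\pi=\operatorname{ind}W+d$.

To see this, reduce the block to one rotation, perturbing its angle if necessary. Then use $S_{\vartheta+\pi}(q,q')=S_\vartheta(q,-q')$ and change the signs of all later variables.

**(W2)** Let $B$ and $W$ be admissible, and let $N$ be the length of $B$. Replacing $W$ by $B\bar BW$ raises the index of the open function by $Nd$, provided that function is regular. The same holds for the closed function.

To see this, deform $B\bar B$ to a word of rotations, keeping its total map equal to the identity. Then merge it with the first step of $W$.

Next we define products
$$\mathcal H(F_V)\otimes\mathcal H(F_W)\to\mathcal H(F_{VW}),\qquad \mathcal H(F^\circ_V)\otimes\mathcal H(F^\circ_W)\to\mathcal H(F^\circ_{VW}).$$
Take the cross product and, in the closed case, restrict it to the subspace on which the two base points $q_0$ agree. In either case the resulting space is a subspace of codimension $d$ in the domain of the function of $VW$. On this subspace the function of $VW$ is the sum of the two given functions. Apply the Gysin map of the inclusion and enlarge the supports.

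These products are $\mathbb Z_2[\alpha]$-bilinear and satisfy $\kappa(xy)=\alpha^d\kappa(x)\kappa(y)$. They commute with deformations in which all three functions stay regular. They are associative, since both triple products are Gysin images from the subspace on which the three base points agree.

For $0<\theta<\pi$, call an admissible word $V$ *$\theta$-tight in the open sense* if $F_V$ and $F_{V_{-\theta}}$ are regular and their indices differ by $d$. Tightness *in the closed sense* is defined in the same way, with the closed functions and with $2d$ in place of $d$. The next lemma is a finite-dimensional form of an argument of Kislev and Shelukhin [KS].

**Lemma 2.2.** *Let $V$ be $\theta$-tight in the open sense, and let $e\in\mathcal H(F_V)$ be principal. If $F_{W_t}$ is regular for $0\le t\le\theta$, then the map $y\mapsto ye$ is injective on $\mathcal H(F_W)$. The same holds in the closed case.*

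*Proof.* We treat the two cases together.

Consider first the one-step word $\rho_s$ with $0<s\le\theta$. Its function is non-positive, so its module is free on a class $1_s$ of degree zero. We claim that $y\mapsto y1_s$ is an isomorphism.

Let $\xi$ be the difference of the two variables of the last step of $W\rho_s$. The function of $W\rho_s$ has the form
$$G(x,\xi)-\tan(s/2)\,h(x,\xi)+\frac{|\xi|^2}{2\sin s},$$
where $G(x,0)$ is the function of $W$ and $h\geq 0$ is quadratic. Replace the first two terms by $G(x,\tau\xi)-\tau\tan(s/2)h$, where $0\le\tau\le1$. A critical point must satisfy $|\xi|=O(s)|x|$. Since $G(x,0)$ is regular, all these functions are regular when $s$ is small. The Gysin map from $\{\xi=0\}$ is defined throughout the homotopy, and at $\tau=0$ it is the Thom isomorphism. This proves the claim for small $s$, and deformation gives it for all $s\le\theta$.

Now let $V'$ be the inverse of $V_{-\theta}$, let $e'$ be a principal class for $V'$, and let $N$ be the length of $V$. By (2.1) and tightness, $\kappa(ee')=\alpha^{(N-1)d}$ in both cases.

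Deform $VV'$ to a word of rotations, keeping its total map equal to $\rho_\theta$. By (2.2), it reduces to $\rho_\theta$ together with a form $\mathfrak q$ with $Nd$ negative and $(N-1)d$ positive squares. Hence $ee'$ is the generator of the module of $VV'$. Multiplication by this generator is multiplication by $1_\theta$ followed by the Thom isomorphism for $\mathfrak q$. Thus $y\mapsto (ye)e'$ is an isomorphism, and the lemma follows. ∎

### 2.3. Trajectories with ends on $L$

Until the end of Section 2.5 we assume the hypotheses of Theorem 1.1. Passing to an iterate, we also assume that $\Phi(z_i)=e^{\sqrt{-1}\,\theta_i}z_i$ for all $i$. The *position* of an admissible word with total map $\rho_t\Phi^k$ is the vector
$$u(W)=(k\theta_1+t,\dots,k\theta_m+t)\in\mathbb R^m.$$
Since there is no resonance relation, the positions are dense modulo $2\pi$ by Kronecker's theorem.

If $x$ and $\varphi^k(x)$ both lie in $L$, then $\varphi^k(x)=R\varphi^kR(x)=\varphi^{-k}(x)$. For $k\neq0$, this forces $x$ to be one of the points $x_i$. The linearization of the same argument shows that $\varphi^k(L)$ is transverse to $L$.

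Consequently, for $k\ne0$ the function $F_W$ fails to be regular exactly on the *walls* $u_i(W)\in\pi\mathbb Z$. By non-resonance, such a word lies on at most one wall. On the $i$th wall, the zero level of $F_W$ on the sphere contains two critical points, corresponding to the initial directions $\pm z_i$. They are non-degenerate, and $\partial_tF_{W_t}<0$ at both. Thus crossing a wall attaches one cell to $\Omega(F_{W_t})$. By (W1), we have $m\ge d$.

**Proposition 2.3.** *We have $m=d$. The open function of every admissible word is perfect, and $\operatorname{ind}W_t$ is right-continuous in $t$. Direct sums of such functions are perfect, and their indices add.*

*Proof.* A word whose position modulo $\pi$ lies in $(0,\theta)^m$ is $\theta$-tight in the open sense. This follows from (W1), because no wall is met for $-\pi\le t\le-\theta$.

Let $F_W$ be regular, so that $u(W)$ lies in $(0,\pi)^m$ modulo $\pi$. Join this point by a segment to a point $(s,\dots,s)$, where $s<\pi$ exceeds all of its coordinates. Take $\theta$ much smaller than the distance from the segment to the walls. By density, we can find words $V_1,\dots,V_l$ with positions in $(0,\theta)^m$ modulo $\pi$ such that the positions of $WV_1\cdots V_j$ stay close to the segment. We choose the last word so that $WV_1\cdots V_l$ has exponent zero and position $(s,\dots,s)$ modulo $\pi$.

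This final word deforms to a word of rotations with constant total map. Its module is therefore free. By Lemma 2.2, $\mathcal H(F_W)$ embeds in it, and so $F_W$ is perfect by Lemma 2.1.

It follows that each wall crossing raises the index by exactly one, and (W1) gives $m=d$. For words on a wall, and for direct sums, we use the identity $\Omega(F_W)=\bigcap_{t>0}\Omega(F_{W_t})$, property (G3), and the continuity of Čech cohomology. ∎

Call an admissible word *$\epsilon$-small* if its position modulo $\pi$ lies in $[0,\epsilon)^d$. Call it *$\epsilon$-safe* if all coordinates of its position are at distance greater than $\epsilon$ from $\pi\mathbb Z$.

**Lemma 2.4.** *If $P$ is $\epsilon$-small and $Q$ is $\epsilon$-safe, then*
$$\operatorname{ind}QP=\operatorname{ind}PQ=\operatorname{ind}P+\operatorname{ind}Q .$$
*Hence the inclusions of $\Sigma(Q)*\Sigma(P)$ into $\Sigma(QP)$ and $\Sigma(PQ)$ induce isomorphisms in cohomology.*

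*Proof.* By (G2), $\operatorname{ind}QP\ge\operatorname{ind}Q+\operatorname{ind}P$. Moving the angle $\epsilon$ from $P$ to $Q$ does not change the total map. Therefore
$$\operatorname{ind}QP=\operatorname{ind}Q_\epsilon P_{-\epsilon}\le \operatorname{ind}Q_\epsilon+\operatorname{ind}P_{-\epsilon}+d=\operatorname{ind}Q+\operatorname{ind}P .$$
The word $PQ$ is treated in the same way. The last assertion follows from perfectness and the Gysin sequence. ∎

Suppose that $Q_t$, $t_-\le t\le t_+$, meets exactly one wall, the $i$th, at an interior moment $t_*$. By Morse theory, the space
$$\mathcal R(Q)=H^*\big(\Sigma(Q_{t_+}),\Sigma(Q_{t_-})\big)\cong H_c^*\big(\Sigma(Q_{t_*})\setminus\Sigma(Q_{t_-})\big)$$
is two-dimensional. It has a distinguished basis, whose elements generate the images of the compactly supported cohomology of small conical neighborhoods of the two critical points. Each basis element has an *initial sign* and a *final sign*. These record whether the corresponding trajectory begins, respectively ends, at a positive or a negative multiple of $z_i$.

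**Lemma 2.5.** *Assume in addition that $Q_{t_\pm}$ are $4\epsilon$-safe, and let $P$ be $\epsilon$-small. The isomorphism $\mathcal R(QP)\to\mathcal R(Q)$ given by restriction to the join preserves initial signs. The isomorphism $\mathcal R(PQ)\to\mathcal R(Q)$ preserves final signs.*

*Proof.* The two assertions are symmetric, and we prove the first.

Suppose first that $u_i(P)\in\pi\mathbb Z$. Then $Q_t$ and $Q_tP$ meet the wall at the same moment $t_*$. The critical point of $Q_{t_*}P$ with positive initial sign has the form $(\zeta_Q,\zeta_P)$, where $\zeta_Q\neq0$ lies on the positive critical ray of $Q_{t_*}$. The difference of the two joins is
$$\big(\Sigma(Q_{t_*})\setminus\Sigma(Q_{t_-})\big)\times C,$$
where $C$ is the open cone over $\Sigma(P)$. A class supported near $(\zeta_Q,\zeta_P)$ restricts to a class supported in $U\times C$, where $U$ is a small neighborhood of $\zeta_Q/|\zeta_Q|$. This restriction is non-zero by Lemma 2.4. By the Künneth formula, it is the positive basis element.

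Suppose next that the $i$th coordinate of $P$, taken modulo $\pi$, is the smallest one. Decrease the angle of $P$ until this coordinate reaches $\pi\mathbb Z$. The resulting inclusions of sublevel sets induce isomorphisms in cohomology, both for $P$ and for $Q_{t_\pm}P$. The two critical points of the family $Q_tP$ move continuously and stay non-degenerate, so the distinguished basis is preserved. This reduces the assertion to the first case.

Both arguments apply also when $P$ is only $4\epsilon$-small.

In general, choose $P'$ whose $i$th coordinate lies in $(0,\epsilon)$ and whose other coordinates lie in $(2\epsilon,3\epsilon)$, modulo $\pi$. The $i$th coordinate is then the smallest one for both $P'$ and $PP'$. By the previous case, the maps $\mathcal R(QPP')\to\mathcal R(QP)$ and $\mathcal R(QPP')\to\mathcal R(Q)$ preserve initial signs. Restricting to the triple join shows that the second map is the first followed by $\mathcal R(QP)\to\mathcal R(Q)$. The assertion follows. ∎

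### 2.4. A torus of cuts

Fix $\epsilon>0$ and an index $i$. Let $\mathcal C$ be the partially ordered set with elements $s_l$ and $s'_l$, $l\in\mathbb Z/J$, and relations $s_l<s'_l>s_{l+1}$. Its order complex is a circle. The assignment
$$\beta(s_l)=\pi l/J,\qquad \beta(s'_l)=\pi(l+1)/J$$
defines a map of degree one from this circle to $\mathbb R/\pi\mathbb Z$. Let $K$ be the order complex of the product $\mathcal C^d$. It is a triangulated $d$-torus. List its vertices as $v_0,v_1,\dots$ in a way that extends the partial order, starting with $v_0=(s_0,\dots,s_0)$.

Choose admissible words $B_1,B_2,\dots$ so that the position of $B_1\cdots B_j$ has the following form modulo $\pi$.

- Its $i$th coordinate is exactly $\beta((v_j)_i)$.
- For $l\ne i$, its $l$th coordinate is within $\eta/4$ of $\beta((v_j)_l)+\eta\operatorname{rk}v_j$, where $\operatorname{rk}$ counts the primed entries.

This is possible by density, with the angle used to adjust the $i$th coordinate. Take $J$ large and $\eta>0$ small. Then for every edge $v_j<v_{j'}$ of $K$, the word $B_{j+1}\cdots B_{j'}$ is $\epsilon$-small. We call the word $B=B_1B_2\cdots$ an *$\epsilon$-net aligned at $i$*.

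Write the position of the word attached to an edge as $\pi\nu+u'$, with $\nu\in\mathbb Z^d$ and $u'\in[0,\epsilon)^d$. Around an edge loop, the signed sum of the vectors $u'$ equals $-\pi\sum\nu$. Hence the cocycles $\nu_l$ measure winding around the torus. Their classes $a_1,\dots,a_d$ modulo two form a basis of $H^1(K)$.

Let $W$ be admissible, and let $E$ be the domain of the closed function $F^\circ$ of $B\bar BW$. To the vertex $v_j$ we associate the variable $q_{v_j}$ that follows $B_1\cdots B_j$; in particular, $q_{v_0}=q_0$. For a closed simplex $\sigma$ of $K$, put
$$E_\sigma=\{q_v=0\text{ for all vertices } v \text{ of }\sigma\},$$
and set
$$\mathcal X(W)=\bigcup_\sigma\ \sigma\times\Omega(F^\circ|_{E_\sigma})\subset K\times\mathbb P(E).$$
The fiber of $\mathcal X(W)$ over an interior point of $\sigma$ is $\Omega(F^\circ|_{E_\sigma})$. Moreover,
$$F^\circ|_{E_\sigma}=F_{P_1}\oplus\dots\oplus F_{P_s}\oplus F_Q . \tag{2.3}$$
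Here the words $P_j$ run between consecutive vertices of $\sigma$, and they and their consecutive products are $\epsilon$-small. The word $Q$ is the rest of the loop and contains $W$.

Assume that $W$ is $5\epsilon$-safe. By Proposition 2.3 and Lemma 2.4, the function (2.3) is perfect. Its index equals the index at the first vertex of $\sigma$, and also the index at the last one. Since $K$ is connected, all fibers have the same index $r=\operatorname{ind}B\bar BW$.

The Leray spectral sequence of the proper map $\mathcal X(W)\to K$ now gives
$$H^*(\mathcal X(W))=H^*(K)[\alpha]/(\alpha^r+c_1\alpha^{r-1}+\dots+c_r) \tag{2.4}$$
for unique classes $c_j\in H^j(K)$. Put $c(W)=1+c_1+c_2+\cdots$, and let $\deg c(W)$ be the largest degree of a non-zero term.

In the cohomology of a torus we have $c(W)^{-1}=c(W)$. Therefore, when $\alpha^{r-1+j}$ is reduced using (2.4), the coefficient of $\alpha^{r-1}$ is $c_j$. It follows that
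$$\alpha^{r-1+\deg c(W)}\ne0\ \text{ on }\mathcal X(W). \tag{2.5}$$
(If $r=0$, then $c(W)=1$ and we do not use (2.5).)

**Lemma 2.6.** *Suppose that $W_{t_\pm}$ are $5\epsilon$-safe and are separated by exactly one wall, the $l$th. Then $c(W_{t_+})=c(W_{t_-})(1+a_l)$.*

*Proof.* Write $\mathcal X_\pm=\mathcal X(W_{t_\pm})$, and let $f_\pm$ be the polynomials in (2.4). Since $\mathcal X_-\subset\mathcal X_+$ and the degrees differ by one, $f_+=f_-\cdot(\alpha+b)$ for some $b\in H^1(K)$. We must show that $b=a_l$.

The module $H^*(\mathcal X_+,\mathcal X_-)$ is a shifted copy of $H^*(K)$ on which $\alpha$ acts as $b$. Pull the pair back along an edge loop $\gamma$ and pass to its double cover. By the Gysin sequence, the cohomology of the resulting pair has dimension $4$ if $b(\gamma)=0$, and dimension $2$ otherwise.

This is also the cohomology of the circle with coefficients in the rank-two local system formed by the spaces $\mathcal R$. So $b(\gamma)=1$ exactly when the monodromy of this system is non-trivial.

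Consider an edge $v<v'$ with pieces $P$ and $Q$. The open words at $v$ and $v'$ are $PQ$ and $QP$. Let the wall be $u_l(W_t)=\pi j$. Then the initial and final signs differ by $(-1)^j$ for $PQ$, and by $(-1)^{j-\nu_l}$ for $Q$. By Lemma 2.5, transport along the edge multiplies the initial sign by $(-1)^{\nu_l}$. Hence $b=a_l$. ∎

Call $W$ *doubly regular* if both of its functions are regular. For an open dense set of $t$ the word $W_t$ is doubly regular, because the action spectrum is closed and nowhere dense. For a doubly regular word, put
$$g(W)=\operatorname{ind}F^\circ_W-\operatorname{ind}F_W .$$
From (2.1), and from (2.5) together with (W2), we obtain
$$g(W)+g(\bar W)=d,\qquad g(W)\ge\deg c(W). \tag{2.6}$$

**Proposition 2.7.** *Let $W$ be doubly regular with non-zero exponent. Then*
$$g(W)=\#\{l \mid u_l(W)\in(0,\pi) \bmod 2\pi\},$$
*and $\deg c(W)=g(W)$ for all $\epsilon$-nets with $\epsilon$ sufficiently small.*

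*Proof.* Choose doubly regular levels $0=t_0<t_1<\dots<t_{2d}=2\pi$ so that consecutive levels are separated by exactly one wall. Take a net for which all the words $W_{t_j}$ are $5\epsilon$-safe. Write $g_j=g(W_{t_j})$ and $c^j=c(W_{t_j})$.

*Step 1: the inequality in (2.6) is an equality.* Any $d$ consecutive walls involve each coordinate once. By Lemma 2.6,
$$c^jc^{j+d}=\prod_{l=1}^d(1+a_l).$$
This product has degree $d$, so
$$g_j+g_{j+d}\ge\deg c^j+\deg c^{j+d}\ge d.$$
The same argument for $\bar W$ gives $(d-g_j)+(d-g_{j+d})\ge d$. Hence
$$g_j=\deg c^j,\qquad g_j+g_{j+d}=d. \tag{2.7}$$
The argument allows each level to be moved separately between its two neighboring walls, with the net refined as needed. So $g(W_t)$ is constant on the doubly regular levels between consecutive walls.

*Step 2: each $c^j$ is a product.* For $S\subset\{1,\dots,d\}$, put $b_S=\prod_{l\in S}(1+a_l)$. These classes form a basis of $H^*(K)$ and satisfy $b_Sb_T=b_{S\triangle T}$. The degree of a sum of distinct classes $b_S$ is the largest $|S|$ that occurs.

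Write $c^0=\sum_{S\in\mathcal S}b_S$, and let $T_j$ be the set of indices of the first $j$ walls, where $0\le j\le d$. Then
$$\deg c^j+\deg c^{j+d}=d+\max_{S\in\mathcal S}|S\triangle T_j|-\min_{S\in\mathcal S}|S\triangle T_j|.$$
By (2.7), each number $|S\triangle T_j|$ is independent of $S\in\mathcal S$. These numbers determine $S$, so $\mathcal S$ has one element. Thus $c^j=b_{S_j}$ and $g_j=|S_j|$, and crossing the $l$th wall adds $l$ to the set or removes it.

*Step 3: $g$ decreases at odd walls.* Let $t_*\in(t_j,t_{j+1})$ be a level with $u_i(W_{t_*})\in\pi+2\pi\mathbb Z$. Use a net aligned at $i$, and suppose that $g$ increases at $t_*$. Then $i\notin S_j$. Let $r$ be the fiber index at level $t_j$, and let $F_t^\circ$ be the closed function of $B\bar BW_t$. By Step 1 and (W2),
$$\operatorname{ind}F^\circ_t=r+|S_j|\quad\text{for doubly regular } t\in[t_j,t_*). \tag{2.8}$$

Let $K'\subset K$ be the subtorus spanned by the vertices whose $i$th entry is $s_0$. Over $K'$, the $i$th coordinates of all the words $P$ in (2.3) lie in $\pi\mathbb Z$. Hence every word $Q$ in (2.3) meets its wall exactly at $t_*$. By right-continuity of the index, the inclusion $\mathcal X(W_{t_*})\subset\mathcal X(W_{t_{j+1}})$ is a cohomology isomorphism over $K'$.

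The fiber index at $t_{j+1}$ is $r+1$, and $c^{j+1}|_{K'}$ has degree $|S_j|$. As in (2.5), the compact set
$$Z=\bigcup_v\Omega(F^\circ_{t_*}|_{E_v})\subset\mathbb P(E)$$
therefore has index at least $r+1+|S_j|$.

On the other hand, $Z$ contains no critical point of $F^\circ_{t_*}$ on the zero level. Such a point would give a non-zero vector of $\mathbb R^d$ fixed by the total map, and so a coordinate $u_l(W_{t_*})\in2\pi\mathbb Z$. But the only wall at $t_*$ is the odd one. The negative gradient flow on $\mathbb P(E)$ thus pushes $Z$ into a compact subset of $\{F^\circ_{t_*}<0\}$. This subset lies in $\Omega(F_t^\circ)$ for all $t<t_*$ close to $t_*$, which contradicts (2.8).

So $g$ decreases by one at every odd wall and, by Step 2, increases by one at every even wall. The formula of the proposition then holds up to an additive constant. By (2.7), the constant is zero. ∎

### 2.5. Periodic points: Proof of Theorem 1.1

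*Proof of Theorem 1.1.* We first show that $F_Y^\circ$ is perfect for every doubly regular admissible word $Y$.

Choose $\theta\in(0,\pi)$ such that $Y_t$ is doubly regular for $0\le t\le\theta$. By density, there is a word $W$ with non-zero exponent and position in $(0,\theta)^d$ modulo $2\pi$. We may assume that $W$ and $W_{-\theta}$ are doubly regular. By Proposition 2.7,
$$g(W)=d,\qquad g(W_{-\theta})=0 .$$
The open indices of these two words differ by $d$, so their closed indices differ by $2d$.

The position of $WY$ lies on no wall. Choose an $\epsilon$-net $B$ such that $W$ and $WY$ are $5\epsilon$-safe and $\deg c(W)=d$. By (W2), the word $V=B\bar BW$ is $\theta$-tight in the closed sense.

By (2.5), the class $\alpha^{\operatorname{ind}F^\circ_V-1}$ is non-zero on $\mathcal X(W)$. Lemma 2.1(ii) provides a class $\tilde e\in\mathcal H(\mathcal X(W))$ such that $e=\int_K\tilde e$ is a principal class in $\mathcal H(F_V^\circ)$.

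The word $YV$ is a cyclic permutation of $B\bar BWY$, and the construction of the closed product preserves the conditions $q_v=0$. Carrying it out with a parameter in $K$, we obtain a product
$$\mathcal H(F^\circ_Y)\otimes\mathcal H(\mathcal X(W))\to\mathcal H(\mathcal X(WY))$$
that commutes with $\int_K$. Its target is torsion-free, by (2.4) and Lemma 2.1(i).

Let $y\in\mathcal H(F_Y^\circ)$ be a torsion class. Then $y\tilde e=0$, and hence $ye=0$. By Lemma 2.2, $y=0$. Thus $F^\circ_Y$ is perfect.

Now suppose that $x=[z]\notin L$ is a strongly non-degenerate periodic point. Choose $k\ge1$ and $t$ with $\rho_t\Phi^k(z)=z$, and denote complex conjugation on $\mathbb C^d$ also by $R$. The lifts $R\Phi^{-1}R$ and $\Phi$ of $\varphi$ agree at $z_1$, and so they coincide. It follows that $Rz$ is also fixed by $\rho_t\Phi^k$.

Let $F$ be the closed function of $D_tA^kD_0$, viewed as a function on $\mathbb P(E)$. The complex lines through $z$ and $Rz$ give two disjoint Morse–Bott non-degenerate critical circles in $\{F=0\}$.

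Approximating $t$ from the right by doubly regular levels, we see that $F$ is perfect. Approximating from the left, we see that $-F$ is perfect. By Lemma 2.1(i), the cohomology of $\{F<0\}$ is then also generated by $\alpha$. Consequently,
$$H^*\big(\{F\le0\},\{F<0\}\big)$$
is an ideal in a ring $\mathbb Z_2[\alpha]/(\alpha^r)$. It is therefore not a direct sum of two non-zero $\mathbb Z_2[\alpha]$-modules.

However, this module is the cohomology of $\{F\le 0\}$ with supports in $\{F=0\}$, and the corresponding local cohomology vanishes at regular points of $F$. It therefore splits along any decomposition of the critical set in $\{F=0\}$ into disjoint closed parts. By the Morse–Bott lemma and the Thom isomorphism, each of the two circles contributes a non-zero summand. This is a contradiction.

We conclude that every strongly non-degenerate periodic point is one of the points $x_i$, and there are $n+1$ of them by Proposition 2.3. Finally, return from the iterate to the original map. The point $\varphi(x_i)$ is strongly non-degenerate, so it equals some $x_j$. The two points have the same action, and non-resonance forces $j=i$. ∎

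Corollary 1.2 follows at once, since a periodic orbit through a point of $L$ is symmetric.

### 2.6. Resonant rotations: Proof of Theorem 1.3

*Proof of Theorem 1.3.* Let $\mathbb T$ be the $n$-torus of diagonal projective unitary maps, and let $\varrho\in\mathbb T$ be the rotation with angles $\theta_i$. Every $s\in\mathbb T$ satisfies $RsR=s^{-1}$. The only periodic points of $\varrho$ are the $n+1$ coordinate points. They lie on $L$ and are strongly non-degenerate.

By the resonance relation, the closure $T$ of the group generated by $\varrho$ has dimension less than $n$. So does the group $T'=\{s\in\mathbb T\mid s^2\in T\}$. We can therefore choose a point $y\notin T'L$.

We claim that $Ry\notin Ty$. Otherwise $Ry=s^2y$ for some $s\in T'$. Then $R(sy)=sy$, contrary to the choice of $y$. Hence there is an open ball $O$ around $y$ such that the invariant open set $U=TO$ is disjoint from $RU$.

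Let $k\geq 1$ be the first return time of $y$ to $O$ under $\varrho$. Choose a Hamiltonian diffeomorphism $\chi$, generated by a Hamiltonian supported in $O$, for which $y$ is a hyperbolic fixed point of $\chi\varrho^k$. Put
$$\varphi=\chi\,\varrho\,(R\chi^{-1}R).$$
This map is Hamiltonian and reversible. It preserves $U$ and $RU$, equals $\chi\varrho$ on $U$, and equals $\varrho$ outside $U\cup RU$.

The orbit of $y$ is periodic and hyperbolic. It is not symmetric, because no symmetric orbit meets $U\cup RU$. For the same reason, the symmetric periodic points of $\varphi$ are those of $\varrho$. The Hamiltonians of the two perturbations vanish near these points, so their multipliers and actions are unchanged. ∎

### 2.7. Discussion

The two theorems have a common geometric source. For a rotation, the iterated images of $L$ are dense in $\mathbb{CP}^n$ exactly when there is no resonance. In the resonant case there is room to alter the dynamics without affecting any symmetric orbit.

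In Theorem 1.1 the map is not assumed to be close or conjugate to a rotation, and density is replaced by a cohomological statement: the principal class $e$ is carried by the torus of cuts. This step is inspired by Abouzaid's generation criterion [Ab], a quantitative form of which was developed by Ambrosioni, Biran and Cornea [ABC]. Tightness at recurrence times is the counterpart of the recurrence of pseudo-rotations in the spectral norm, proved by Ginzburg and Gürel [GG]. Here it is established before the map is known to have finitely many periodic points.

**Remark 2.8.** We have treated only the standard real structure on $\mathbb{CP}^n$, and we have assumed that the periodic points on $L$ are strongly non-degenerate. That assumption enters through the Morse-theoretic description of a wall crossing in Section 2.3. We make no claim about degenerate symmetric points or about other real symplectic manifolds.
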